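\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=33mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fo}{\mathfrak o}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{The hyperbolic circle problem with one Heegner point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chatzakos, Cherubini, Lester and Risager improved Selberg's bound in the hyperbolic circle problem by a factor $(\log X)^{1/6}$ when both points are Heegner points and their discriminants are squarefree and different. We show that one Heegner point, of any discriminant, is enough. We save a fixed power of $\log X$ for every second point, uniformly on compact sets and with no Diophantine condition. The power is again $1/6$ at the point $i$, or after summing over the class group, and it is $1/12$ in general.
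\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\Gamma=\mathrm{SL}_2(\Z)$ act on the hyperbolic plane $\HH$. For $z,w\in\HH$ put
\[
N(X;z,w)=\#\{\gamma\in\Gamma: 2\cosh\dist(z,\gamma w)\le X\},\qquad E(X;z,w)=N(X;z,w)-6X .
\]
Selberg proved that $E(X;z,w)\ll X^{2/3}$; see \cite[Theorem 12.1]{Iw}. The conjectured bound is $X^{1/2+\eps}$. Exponents below $2/3$ are known after averaging over the radius \cite{PhR,Cha} or over the points \cite{PR1,PR2,Bir}. For cocompact groups Chatzakos and Dimakis \cite{CD} recently proved the conjecture for almost all pairs of points, and Voskou \cite{Vos} extended their method to related counting problems. These results do not apply to any prescribed pair.

For prescribed pairs, Chatzakos, Cherubini, Lester and Risager \cite{CCLR} proved that
\begin{equation}\label{eq:cclr}
E(X;z,w)\ll X^{2/3}(\log X)^{-1/6}
\end{equation}
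if $z$ and $w$ are Heegner points of different squarefree discriminants. Their proof applies Waldspurger's formula at both points and then bounds a fractional moment of $L$-functions.

\subsection{Main results and strategy of proof}
We remove every hypothesis on $w$, and the hypothesis on the discriminant of $z$. Throughout, $d<0$ is a discriminant, not necessarily fundamental. We write $K=\Q(\sqrt d)$, $\Cl_d$ for the class group of discriminant $d$, $h(d)$ for its order, and $z_\fa$ $(\fa\in\Cl_d)$ for representatives of the Heegner points of discriminant $d$ modulo $\Gamma$. We fix a compact set $\Omega\subset\HH$.

\begin{theorem}\label{thm:main}
Let $z$ be a Heegner point of discriminant $d$, and let $X\ge3$.
\begin{enumerate}
\item Put $\eta=1/6$ if every element of $\Cl_d$ has order at most $2$, and $\eta=1/12$ otherwise. For every $w\in\Omega$,
\[
N(X;z,w)=6X+O_{z,\Omega}\Big(\frac{X^{2/3}}{(\log X)^{\eta}}\Big).
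\]
\item For every $d$ and every $w\in\Omega$,
\[
\sum_{\fa\in\Cl_d}N(X;z_\fa,w)=6h(d)X+O_{d,\Omega}\Big(\frac{X^{2/3}}{(\log X)^{1/6}}\Big).
\]
\item The bound \eqref{eq:cclr} holds for every pair of Heegner points, including $w=z$.
\end{enumerate}
\end{theorem}

The critical part of the spectrum consists of the eigenfunctions $\phi$ with spectral parameter of size $T\approx X^{1/3}$. The proof distinguishes two cases, according to whether $w$ lies within roughly $1/T$ of a point of $K$ with small discriminant. The case in which a fixed $w$ falls may change with $X$.

If $w$ is not close to such a point, we take absolute values in the spectral expansion, as in \cite{CCLR}. For a character $\xi$ of $\Cl_d$ let
\[
P_\xi(\phi)=\frac1{h(d)}\sum_{\fa\in\Cl_d}\overline{\xi(\fa)}\phi(z_\fa),\qquad\text{so that}\qquad \phi(z_\fa)=\sum_\xi\xi(\fa)P_\xi(\phi).
\]
The symbol $\int_{|t|\le 2T}d\phi$ denotes the spectral sum and integral over the cusp forms and Eisenstein series with parameter $|t|\le2T$; see Section \ref{sec:pretrace}.

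\begin{theorem}\label{thm:moment}
Let $\xi$ be a character of $\Cl_d$, and let $T\ge3$.
\begin{enumerate}
\item Let $w\in\Omega$. Assume that every Heegner point $w_0\in K$, of discriminant $d'$ say, satisfies
\begin{equation}\label{eq:far}
\sqrt{|d'|}\,\big(1+T\dist(w,w_0)\big)>(\log T)^4 .
\end{equation}
Put $\theta=1/4$ if $\xi$ is real and $\theta=1/8$ otherwise. Then
\begin{equation}\label{eq:moment}
\int_{|t|\le2T}|P_\xi(\phi)\phi(w)|\,d\phi\ll_{d,\Omega}\frac{T^2}{(\log T)^{\theta}} .
\end{equation}
\item If $w$ is a Heegner point not in $K$, then \eqref{eq:moment} holds with $\theta=1/4$ for every $\xi$, with a constant depending on $d$ and $w$.
\end{enumerate}
\end{theorem}

A general point $w$ has no Waldspurger formula. We use instead the pre-trace formula with Hecke operators, in the manner of Iwaniec and Sarnak \cite{IS} and Mili\'cevi\'c \cite{Mil}. It shows that the Hecke eigenvalues, weighted by $|\phi(w)|^2$, have the same low moments as a positive combination of explicit product measures. At most two of these measures are correlated with the one attached to $P_\xi$, and we split them off. The saving comes from mollifiers of the kind introduced by Radziwi\l\l{} and Soundararajan \cite{RS}, whose use in this problem is the idea of \cite{CCLR}.

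Some condition like \eqref{eq:far} is necessary, since $\int_{|t|\le 2T}|\phi(z)|^2d\phi$ has order $T^2$. In the remaining case we therefore need cancellation, and we obtain more than is required.

\begin{theorem}\label{thm:near}
There is an absolute constant $\delta>0$ with the following property. Let $z$ and $w_0$ be Heegner points in the same field $K$, and suppose that the discriminant of $w_0$ is at most $X^\delta$ in absolute value. Then for all $w\in\Omega$ with $\dist(w,w_0)\le X^{-1/3+\delta}$ we have
\[
E(X;z,w)\ll_{z,\Omega}X^{2/3-\delta/2}.
\]
\end{theorem}

Here the count is a shifted convolution sum, as is well known for $z=w=i$ \cite[Chapter 12]{Iw}. Spectral theory gives the exponent $2/3$ for such sums too; compare \cite{DI}. We apply Jutila's circle method \cite{Jut} and Poisson summation. This leads to a sum $\sum\sigma(v)F(v)\overline{G(v)}$ over $v\in\Z^2$, in which $\sigma$ is a Kloosterman fraction, and in which any power saving over the trivial bound suffices. On a small square, each of $F$ and $G$ has its Fourier transform near a curve. A fourth-power trace then removes $F$ and $G$ and leaves four-point correlations of $\sigma$. We bound these by the $q$-analogue of van der Corput's method \cite{HB,GR}. The scheme resembles the deduction of M\"obius disjointness from Chowla's conjecture \cite{Sar}.

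We point out what is not proved here.
\begin{enumerate}
\item One would like a power saving for all pairs $z,w$. We obtain no improvement of Selberg's bound when neither point is a Heegner point.
\item For the pairs treated in \cite{CCLR} we recover the exponent $1/6$ but do not increase it. The heuristics discussed there suggest that it cannot be increased by taking absolute values. The product structure behind Theorem \ref{thm:near} is not available for two different fields.
\end{enumerate}

\subsection{Applications to quadratic forms}
If $w$ and $w_0$ are the roots in $\HH$ of positive definite real forms $(a,b,c)$ and $(a_0,b_0,c_0)$ with discriminants $d$ and $d_0$, then
\begin{equation}\label{eq:cosh}
\cosh\dist(w,w_0)=\frac{2ac_0+2ca_0-bb_0}{\sqrt{dd_0}} .
\end{equation}
The stabiliser in $\Gamma$ of a Heegner point of discriminant $d$ has order $u_d$, where $u_{-3}=6$, $u_{-4}=4$, and $u_d=2$ otherwise. Hence Theorem \ref{thm:main}(2) gives the following. In \cite[\S1.3]{CCLR} the fixed form is integral, and $d,d_0$ are distinct and squarefree.

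\begin{corollary}
Let $d<0$ be a discriminant and $(a_0,b_0,c_0)$ a positive definite real form of discriminant $d_0$. The number of primitive positive definite integral forms $(a,b,c)$ of discriminant $d$ with $2ac_0+2ca_0-bb_0\le x$ is
\[
\frac{12h(d)}{u_d\sqrt{dd_0}}\,x+O\Big(\frac{x^{2/3}}{(\log x)^{1/6}}\Big).
\]
\end{corollary}

Taking $z=i$ and $p(m,n)=|mw+n|^2/\Im w$ in Theorem \ref{thm:main}(1) gives a second application.

\begin{corollary}
For every positive definite real binary form $p$ of discriminant $-4$,
\[
\#\{n\in\Z^4: n_1n_4-n_2n_3=1,\ p(n_1,n_2)+p(n_3,n_4)\le X\}=6X+O\Big(\frac{X^{2/3}}{(\log X)^{1/6}}\Big).
\]
\end{corollary}

\subsection{Structure of the paper}
Section \ref{sec:prelim} collects facts on Hecke operators and Heegner points. Section \ref{sec:shifted} treats the shifted convolution sum and uses no spectral theory. Section \ref{sec:moment} proves Theorem \ref{thm:moment}. Theorems \ref{thm:near} and \ref{thm:main} are deduced in Section \ref{sec:final}.

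\section{Preliminaries}\label{sec:prelim}

We write $e(x)=e^{2\pi ix}$ and $\widehat f(\xi)=\int f(x)e(-x\cdot\xi)\,dx$. The letter $p$ denotes a prime.

\subsection{The pre-trace formula}\label{sec:pretrace}
Let $\int d\phi$ denote the sum over an orthonormal basis of Hecke eigenfunctions for the discrete spectrum of $\Gamma\backslash\HH$, plus the integral $\frac1{4\pi}\int_\R dt$ over the Eisenstein series on the critical line. Each $\phi$ has a Laplace eigenvalue $1/4+t^2$ and real normalised Hecke eigenvalues $\lambda_\phi(n)$. The parameter $t$ is real, except that $t=i/2$ for the constant function. Let $M_n$ be the set of integer $2\times2$ matrices of determinant $n$. If $k$ is a smooth compactly supported point-pair invariant with Selberg transform $\widetilde k$, then
\begin{equation}\label{eq:pretrace}
\int\widetilde k(t)\lambda_\phi(n)\phi(z)\overline{\phi(w)}\,d\phi=\frac1{2\sqrt n}\sum_{\gamma\in M_n}k(\gamma z,w).
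\end{equation}
This follows by applying the $n$th Hecke operator to \cite[Theorem 7.4]{Iw}.

For $T\ge1$ choose a smooth point-pair invariant $k_0\ge0$ of mass one, supported where $\dist\le1/(10T)$, whose derivatives of order $j\le2$ are $O(T^{2+j})$. Put $k_T=k_0*k_0$. This kernel is positive definite, satisfies the same derivative bounds, and vanishes where $\dist\ge1/T$. Since $\widetilde k_0(t)$ is the mean of $(\Im z)^{1/2+it}$ against $k_0(i,z)$, the transform $\widetilde k_T=\widetilde k_0^{\,2}$ is non-negative on the spectrum and at least $1/4$ on $[-2T,2T]$. We abbreviate
\[
\langle F\rangle=\int\widetilde k_T(t)F(\phi)\,d\phi .
\]
Taking $n=1$ in \eqref{eq:pretrace} gives, for $w$ in a compact set,
\begin{equation}\label{eq:weyl}
\int_{|t|\le2T}|\phi(w)|^2\,d\phi\ll T^2 .
\end{equation}

\subsection{Heegner points}
Let $\OO_d$ be the order of discriminant $d$; we refer to \cite[\S7]{Cox} for its ideal theory. It has $u_d$ units. A point $z\in K\cap\HH$ is a Heegner point of discriminant $d$ if $\Z z+\Z$ is an invertible $\OO_d$-ideal. We label the points so that $\Z z_\fa+\Z$ lies in the class $\fa$.

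\begin{lemma}\label{lem:heegner}
Let $\fa,\fb\in\Cl_d$ and $n\ge1$. The number of $\gamma\in M_n$ with $\gamma z_\fa=z_\fb$ is $u_d$ times the number of invertible integral ideals of norm $n$ in the class $\fb\fa^{-1}$. All other $\gamma\in M_n$ satisfy $\dist(\gamma z_\fa,z_\fb)\gg(n|d|)^{-1/2}$.
\end{lemma}

\begin{proof}
The equation $\gamma z_\fa=z_\fb$ means that $\gamma\binom{z_\fa}1=\alpha\binom{z_\fb}1$ for some $\alpha\in K^*$. So the matrices correspond to the $\alpha$ for which $\alpha(\Z z_\fb+\Z)$ is a sublattice of index $n$ in $\Z z_\fa+\Z$. This gives the first claim. The point $\gamma z_\fa$ is the root of an integral form of discriminant $dn^2$. By \eqref{eq:cosh}, the number $n|d|\cosh\dist(\gamma z_\fa,z_\fb)$ is an integer, which gives the second claim.
\end{proof}

A \emph{character of discriminant $d$ and frequency $\ell\in\Z$} is a unitary character $\psi$ of the group of invertible fractional $\OO_d$-ideals with $\psi(\alpha\OO_d)=(\alpha/\bar\alpha)^\ell$. Those of frequency $0$ are the characters of $\Cl_d$. Let $\lambda_\psi(n)$ be the sum of $\psi$ over the invertible integral ideals of norm $n$. This function is real and multiplicative. We have $|\lambda_\psi(p)|\le2$ and $\lambda_\psi(p^k)\ll_d k+1$ for all $p$, and $|\lambda_\psi(p^k)|\le k+1$ if $p\nmid d$. By orthogonality,
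\begin{equation}\label{eq:orth}
\sum_{\alpha\in\OO_d,\ |\alpha|^2=n}(\alpha/\bar\alpha)^\ell=\frac{u_d}{h(d)}\sum_{\psi\text{ of frequency }\ell}\lambda_\psi(n).
\end{equation}
Both sides vanish if $(\alpha/\bar\alpha)^\ell\ne1$ for some unit $\alpha$.

By class field theory, a character $\xi$ of $\Cl_d$ induces a two-dimensional Artin representation $\varrho_\xi$ over $\Q$. Its trace at $p\nmid d$ is $\lambda_\xi(p)$, and its determinant is the quadratic character $\chi_K$ of $K$. It is reducible exactly when $\xi$ is real. In that case $\varrho_\xi=\chi\oplus\chi\chi_K$, where $\chi$ is a real character that restricts to $\xi$. Chebotarev's theorem gives
\begin{equation}\label{eq:mertens}
\sum_{p\le y}\frac{\lambda_\xi(p)^2}p=8\theta\log\log y+O_d(1)\qquad(y\ge3),
\end{equation}
with $\theta$ as in Theorem \ref{thm:moment}(1).

\subsection{Measures attached to characters}
Let $U_k$ be the polynomial with $U_k(2\cos\vartheta)=\sin((k+1)\vartheta)/\sin\vartheta$, so that $\lambda_\phi(p^k)=U_k(\lambda_\phi(p))$. Besides the characters above we allow the symbol $\psi=0$, for which $\lambda_0$ is the indicator function of the squares.

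\begin{lemma}\label{lem:measure}
For each $\psi$ and each $p$ there is a probability measure $\mu_{\psi,p}$ on $[-2,2]$ with $\mu_{\psi,p}(U_k)=\lambda_\psi(p^k)p^{-k/2}$ for all $k\ge0$.
\end{lemma}

\begin{proof}
The series $\sum_k\lambda_\psi(p^k)p^{-k/2}U_k$ converges uniformly on $[-2,2]$. Its product with the Sato--Tate measure is a real measure with the required moments. By the Weierstrass theorem it remains to show that $\mu_{\psi,p}(F^2)\ge0$ for real polynomials $F$.

Let $K_p=K\otimes\Q_p$ and $\OO_p=\OO_d\otimes\Z_p$. Consider the tree of lattices in $K_p$ modulo $\Q_p^*$. Let $\mathcal T$ be $p^{-1/2}$ times its adjacency operator, and $v_0$ the indicator function of the vertex $\OO_p$. Then $p^{k/2}U_k(\mathcal T)v_0$ is the sum of the indicator functions of the sublattices of index $p^k$. Put $v=F(\mathcal T)v_0$. We get $\mu_{0,p}(F^2)=(v,v)\ge0$. The invertible ideals supported at $p$ correspond to $K_p^*/\OO_p^*$, so a character $\psi$ defines a character of $\mathcal G=K_p^*/\Q_p^*\OO_p^*$, and
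\[
\mu_{\psi,p}(F^2)=\sum_{g\in\mathcal G}\psi(g)\,(F(\mathcal T)^2v_0,gv_0)=\sum_{g\in\mathcal G}\psi(g)\,(v,gv).
\]
This is the Fourier transform of a finitely supported positive definite function on an abelian group, so it is non-negative.
\end{proof}

Put $\mu_\psi=\bigotimes_p\mu_{\psi,p}$. A polynomial in the variables $x_p$ can be written uniquely as $A=\sum_nA(n)\prod_{p^k\|n}U_k(x_p)$. Its \emph{length} is the largest $n$ with $A(n)\ne0$. We regard $A$ as a function on the spectrum by putting $x_p=\lambda_\phi(p)$. Its value at $\phi$ is then $\sum_nA(n)\lambda_\phi(n)$, while
\begin{equation}\label{eq:muA}
\mu_\psi(A)=\sum_nA(n)\lambda_\psi(n)n^{-1/2}.
\end{equation}
For $|a|\le4$, Taylor expansion gives
\begin{equation}\label{eq:local}
\log\mu_{\psi,p}\big(e^{ax/\sqrt p}\big)=\frac{a\lambda_\psi(p)}p+\frac{a^2\mu_{\psi,p}(x^2)}{2p}+O(p^{-3/2}).
\end{equation}
Here $0\le\mu_{\psi,p}(x^2)\le4$ always, and $\mu_{\psi,p}(x^2)=1+O(1/p)$ if $\psi=0$ or $p\nmid d$.

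\section{A shifted convolution sum}\label{sec:shifted}

Fix a squarefree integer $D\ge1$ and put $\fo=\Z[\sqrt{-D}]$. Fix a smooth $V:\R\to[0,1]$, supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. For integers $q\ge1$ and $\ell$, and for $\kappa\in\fo$, let
\[
r_\kappa(n)=\sum_{\substack{\mu\in\kappa+q\fo\\|\mu|^2=n}}\Big(\frac\mu{|\mu|}\Big)^\ell\qquad(n\ge1).
\]

\begin{theorem}\label{thm:shifted}
There is an absolute constant $\eps>0$ with the following property. Let $x\ge2$, $Z=x^\eps$ and $H=x^{2/3}Z$. Let $q,\Delta,\ell$ be integers with $1\le q,\Delta\le Z$ and $|\ell|\le Z$, and let $Z^{1/4}\le|\beta_0|H\le Z^2$. Then for all $\kappa,\kappa'\in\fo$,
\[
S:=\sum_nr_\kappa(n)\overline{r_{\kappa'}(n+\Delta)}\,V\Big(\frac{n-x}H\Big)V\Big(\frac{n+\Delta-x}H\Big)e(\beta_0n)\ll_{D,V}x^{2/3-10^{-7}} .
\]
\end{theorem}

In this section $\eps$ is small and $x$ is large. We write $A\lesssim B$ for $A\ll x^{C\eps}B$ with $C$ absolute, and call a quantity negligible if it is $O(x^{-100})$. We set
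\[
T=x^{1/3},\qquad R=T^{1/5120},\qquad L=R^{1/12},\qquad Q=TL,\qquad q_1=4Dq^2 .
\]
Let $\Theta_\kappa(\alpha)=\sum_nr_\kappa(n)V(\frac{n-x}H)e(n\alpha)$, and put $f(\alpha)=\Theta_\kappa(\alpha+\beta_0)$ and $g(\alpha)=\Theta_{\kappa'}(\alpha)$. By orthogonality and the divisor bound,
\begin{equation}\label{eq:parseval}
S=\int_0^1f(\alpha)\overline{g(\alpha)}e(\Delta\alpha)\,d\alpha,\qquad\int_0^1\big(|f|^2+|g|^2\big)\lesssim T^2 .
\end{equation}

\subsection{Poisson summation}
A \emph{dual sum of length $M$} is a function
\[
\Sigma(\vartheta,y)=\sum_{1\le m\le M}b_mm^{-1/4}e(m\vartheta+y\sqrt m),\qquad|b_m|\le1 .
\]
For $|s|\le1$ put $\Lambda_s=2\sqrt{(x+Hs)/q_1}$ and $V_1(s)=V(s)(1+Hs/x)^{-1/4}$.

\begin{lemma}\label{lem:poisson}
Let $1\le B\le L$. There are $\lesssim1$ dual sums $\Sigma_j$ of length $Z^9B^2T$, and signs $\pm_j$, with the following property. If $c\ge 1$, $a\bar a\equiv1\pmod c$ and $c(|\beta|+1/H)\le Z^2B/T$, then $\Theta_\kappa(a/c+\beta)=\Theta^{(0)}+\Theta^{(1)}+\Theta^{(2)}$, where
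\begin{gather*}
\Theta^{(0)}\lesssim\frac{T^2}c|\widehat V(-\beta H)|,\qquad\Theta^{(2)}\lesssim BT^{1/2},\\
\Theta^{(1)}=\frac{T^{5/4}}{\sqrt c}\sum_j\omega_j\int V_1(s)e(\beta(x+Hs))\,\Sigma_j\Big(-\frac{\bar a}{q_1c},\pm_j\frac{\Lambda_s}c\Big)\,ds .
\end{gather*}
The numbers $\omega_j=\omega_j(\bar a,c)$ are $\lesssim1$ and independent of $\beta$. If $(c,q_1)=1$ and $q_1\mid\bar a$, they are also independent of $\bar a$.
\end{lemma}

\begin{proof}
Write $\mu\cdot\nu=\Re(\mu\bar\nu)$, and let $\fo^\vee=\Z+iD^{-1/2}\Z$ be the dual lattice of $\fo$. Put $W(\mu)=(\mu/|\mu|)^\ell V(\frac{|\mu|^2-x}H)e(\beta|\mu|^2)$. Poisson summation modulo $qc\,\fo$ gives
\[
\Theta_\kappa\Big(\frac ac+\beta\Big)=\frac1{q^2c^2\sqrt D}\sum_{\nu\in\fo^\vee}G(\nu)\widehat W\Big(\frac\nu{qc}\Big),\qquad G(\nu)=\sum_{\substack{\mu\bmod qc\\\mu\equiv\kappa\bmod q}}e\Big(\frac{a|\mu|^2}c+\frac{\mu\cdot\nu}{qc}\Big).
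\]
Up to a phase, $G(\nu)$ is a product of two quadratic Gauss sums modulo $c$ with leading coefficients $aq^2$ and $aq^2D$. Hence $G(\nu)\lesssim c$. Write $m=D|\nu|^2\in\Z$. For $\lambda\in\fo$, the substitution $\mu\mapsto\mu+\bar aq\lambda$ gives
\[
G(\nu)=G(\nu+2q^2\lambda)\,e\big(\bar a(q^2|\lambda|^2+\lambda\cdot\nu)/c\big).
\]
So $G^*(\nu)=G(\nu)e(\bar am/(q_1c))$ depends only on $\nu$ modulo $2q^2\fo$. If $(c,q_1)=1$ and $q_1\mid\bar a$, completing the square gives $G^*(\nu)=c\,(\frac{-D}c)\,e(c^*\kappa\cdot\nu/q)$ with $cc^*\equiv1\pmod q$. This does not depend on $\bar a$.

The term $\nu=0$ is $\Theta^{(0)}$. The derivatives of $W$ of order $j$ are $\ll_j(\sqrt x(|\beta|+1/H))^j$. Since $|\nu|/(qc)=2\sqrt{m/q_1}/c$, integration by parts shows that the terms with $m>M:=Z^9B^2T$ are negligible. For $\nu\ne0$, polar coordinates give
\[
\widehat W\Big(\frac\nu{qc}\Big)=\pi H\Big(\frac{-i\nu}{|\nu|}\Big)^\ell\int V(s)e(\beta(x+Hs))J_\ell\Big(\frac{2\pi\Lambda_s\sqrt m}c\Big)ds .
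\]
The hypothesis implies $c\le Z^3BT$, so the argument of the Bessel function exceeds $1+\ell^2$. In that range
\[
J_\ell(y)=\sqrt{2/(\pi y)}\cos(y-\pi\ell/2-\pi/4)+O\big((1+\ell^2)y^{-3/2}\big);
\]
see \cite[Appendix B]{Iw}. The error term contributes $\lesssim Hc^{1/2}M^{1/4}x^{-3/4}\lesssim BT^{1/2}$. In the main term we split the cosine into two exponentials and $\nu$ into classes modulo $2q^2\fo$. Each $m$ arises from $\ll Z$ values of $\nu$, so this gives $\Theta^{(1)}$.
\end{proof}

\subsection{Mean value estimates}
The next lemma rests on a spacing argument familiar from the Euclidean circle problem \cite{IM}.

\begin{lemma}\label{lem:fourth}
Let $1\le B\le T$ and $Y=B\sqrt T$. Let $\Sigma$ be a dual sum of length at most $BT$. Let $\mathcal Y\subset[-Y,Y]$ be $Y^{-1}$-separated, and let $n_y\le BT$ be positive integers. Then
\[
\sum_{y\in\mathcal Y}\ \sum_{b\bmod n_y}|\Sigma(b/n_y,y)|^4\ll B^4T^3\log T .
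\]
\end{lemma}

\begin{proof}
If $m_1,\dots,m_4\in[M,2M)$ and $m_1+m_2=m_3+m_4$, then
\[
|\sqrt{m_1}+\sqrt{m_2}-\sqrt{m_3}-\sqrt{m_4}|\asymp|(m_1-m_3)(m_2-m_3)|\,M^{-3/2}.
\]
For $M\le BT\le Y^2$, the left side is $O(1/Y)$ for $\ll M^2+M^{5/2}Y^{-1}\log T\ll M^2\log T$ quadruples. We split $\Sigma$ into dyadic pieces, majorise $[-2Y,2Y]$ by a Fej\'er kernel, and use Minkowski's inequality. This gives
\[
\int_{-2Y}^{2Y}\int_0^1|\Sigma(\vartheta,y)|^4\,d\vartheta\,dy\ll BTY\log T .
\]
The same bound holds for the dual sum $(2\pi Y)^{-1}\partial_y\Sigma$. Gallagher's inequality $\sum_{y\in\mathcal Y}|F(y)|\le\int_{-2Y}^{2Y}(Y|F|+|F'|)$, applied to $F=\Sigma^4$, and H\"older's inequality give
\[
\sum_{y\in\mathcal Y}\int_0^1|\Sigma(\vartheta,y)|^4\,d\vartheta\ll BTY^2\log T .
\]
Finally, $\Sigma^2$ has degree at most $2BT$ in $\vartheta$. So the sum over $b\bmod n_y$ is $\ll BT\int_0^1|\Sigma|^4d\vartheta$.
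\end{proof}

By Dirichlet's theorem every $\alpha\in\R/\Z$ can be written as $a/c+\beta$ with $(a,c)=1$, $c\le T$ and $|\beta|\le1/(cT)$. For each $\alpha$ fix such a representation with $c$ minimal. Put $U=L^{1/4}$. Let $\mathfrak M$ be the set of $\alpha$ with $c\le T/U$, and $\mathfrak m$ its complement.

\begin{lemma}\label{lem:arcs}
We have $\int_{\mathfrak M}|fg|\lesssim T^2U^{-1/2}$ and $\int_{\mathfrak m}|fg|^2\lesssim T^4U^7$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:poisson} applies to $f$ and $g$ with $B=1$ and $1\le\bar a\le c$. For $f$ we use $\beta+\beta_0$ in place of $\beta$. Denote the resulting pieces by $f^{(i)}$ and $g^{(i)}$.

Fix $c\le T$. We apply Plancherel's theorem in $\beta$ and extend the sum over $\bar a$ to all residues modulo $q_1c$. This shows that
\begin{multline*}
\sum_{a\bmod c}^{*}\int_{|\beta|\le1/(cT)}|f^{(1)}|^2d\beta\\
\lesssim T^{1/2}\sum_{\substack{m,m'\le Z^9T\\m\equiv m'\bmod q_1c}}(mm')^{-1/4}\Big|\int V_1(s)^2e\Big(\frac{(\sqrt m-\sqrt{m'})\Lambda_s}c\Big)ds\Big| .
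\end{multline*}
Since $d\Lambda_s/ds\gtrsim T^{1/2}$, the last integral is $\lesssim(1+|m-m'|/c)^{-1}$. So the right side is $\lesssim T$. Summing over $c\le T/U$ and including $f^{(2)}$, we find $\int_{\mathfrak M}|f-f^{(0)}|^2\lesssim T^2/U$. The same holds for $g$. The product $f^{(0)}g^{(0)}$ is negligible, because $|\beta|H$ or $|\beta+\beta_0|H$ is at least $Z^{1/4}/2$. The first claim now follows from \eqref{eq:parseval} and the Cauchy--Schwarz inequality.

On $\mathfrak m$ we have $f^{(0)}+f^{(2)}\lesssim TU$, and each arc has length at most $2U/T^2$. The points $\Lambda_s/c$ with $T/U<c\le T$ have size $\lesssim U\sqrt T$ and spacing $\gtrsim T^{-1/2}$. H\"older's inequality and Lemma \ref{lem:fourth} give
\[
\int_{\mathfrak m}|f^{(1)}|^4\lesssim\frac U{T^2}\cdot\frac{T^5}{(T/U)^2}\cdot U^4T^3=T^4U^7 .
\]
The same holds for $g$, and the second claim follows.
\end{proof}

\subsection{Correlations of Kloosterman fractions}
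Let $\mathcal C\subset(2Q,8Q]$ be the set of products $p_1p_2$ of primes with $\sqrt Q<p_1\le2\sqrt Q<p_2\le4\sqrt Q$. Given numbers $|\varpi_c|\le1$, define $\sigma$ on $\Z^2$ by
\[
\sigma(b,c)=\varpi_c\,e\Big(-\frac{\Delta\,\overline{q_1b}}c\Big)\qquad\text{if }c\in\mathcal C,\ 1\le b\le c,\ (b,c)=1,
\]
and $\sigma(b,c)=0$ otherwise. Inside $e(\cdot)$, a bar denotes the inverse modulo the denominator.

\begin{lemma}\label{lem:correlation}
Let $s_1,\dots,s_4\in\Z^2\cap[0,R]^2$, and suppose that $\{s_1,s_3\}\ne\{s_2,s_4\}$ as multisets. For every $c$ and every interval $I$, writing $v=(b,c)$, we have
\[
\sum_{b\in I}\overline{\sigma(v+s_1)}\,\sigma(v+s_2)\,\overline{\sigma(v+s_3)}\,\sigma(v+s_4)\ll Q^{1-1/512}.
\]
\end{lemma}

\begin{proof}
Write $v+s_j=(b+b_j,c_j)$. We may assume that all $c_j$ lie in $\mathcal C$, and we absorb the conditions $1\le b+b_j\le c_j$ into $I$. Then $|I|\le8Q$. Distinct $c_j$ are coprime, because they differ by at most $R$. By the Chinese remainder theorem the summand is a bounded constant times $\prod_pK_p(b)$, over the at most eight primes dividing $c_1c_2c_3c_4$. Here
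\[
K_p(b)=e\Big(\frac{A_p}p\sum_{j:\,p\mid c_j}(-1)^j\,\overline{(b+b_j)}\Big),\qquad p\nmid A_p,
\]
and $K_p(b)=0$ if one of the inverses is undefined. By the hypothesis on the $s_j$, there is a prime $p_0$ for which the rational function in the exponent has a pole modulo $p_0$. All its poles are simple.

We remove the other primes one at a time. Let $J=\lfloor Q^{1/4}\rfloor$. Suppose that $F_1$ and $F_2$ are bounded by $1$, and that $F_2$ has period $p\le4\sqrt Q$. Averaging over the shifts $b\mapsto b+jp$ with $1\le j\le J$ and applying the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:vdc}
\Big|\frac1Q\sum_{b\in I}F_1(b)F_2(b)\Big|^2\ll Q^{-1/4}+\max_{1\le j<J}\Big|\frac1Q\sum_{b,\,b+jp\in I}F_1(b+jp)\overline{F_1(b)}\Big| .
\end{equation}
After at most seven applications only the factor belonging to $p_0$ remains. Its rational function has been differenced by shifts $jp\not\equiv0\pmod{p_0}$. Each differencing at most doubles the number of poles. It cannot remove all of them, since a non-empty proper subset of $\Z/p_0\Z$ is not invariant under a non-zero translation.

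Weil's theorem \cite{Weil} bounds a complete exponential sum modulo $p_0$ by $O(\sqrt{p_0})$ when the phase is a non-constant rational function of bounded degree. So the last sum is $\ll Qp_0^{-1/2}+p_0\ll Q^{3/4}$. Each use of \eqref{eq:vdc} halves the exponent saved, which leaves at least $2^{-9}$.
\end{proof}

\subsection{The bilinear estimate}

\begin{proposition}\label{prop:bilinear}
Let $\Sigma,\Sigma'$ be dual sums of length $M=Z^9L^2T$, and let $\Lambda,\Lambda'$ be numbers of the form $\pm\Lambda_s$. Put $F(b,c)=\Sigma(b/c,\Lambda/c)$ and $G(b,c)=\Sigma'(b/c,\Lambda'/c)$. Then
\[
\mathcal B:=\sum_{v\in\Z^2}\sigma(v)F(v)\overline{G(v)}\lesssim Q^3T^{-1/2}L^{-1/4}.
\]
\end{proposition}

\begin{proof}
All the points $v$ and $v+s$ below lie in $\mathcal R=[-Q,9Q]\times[Q,9Q]$. The numbers $\Lambda/c$ have spacing $\gtrsim L^{-2}T^{-1/2}$ there, so Lemma \ref{lem:fourth} gives
\begin{equation}\label{eq:F4}
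\sum_{v\in\mathcal R}\big(|F(v)|^4+|G(v)|^4\big)\lesssim L^8T^3 .
\end{equation}
Fix a non-zero smooth $\chi:\R^2\to[0,1]$ supported in $[0,1]^2$. Define $F_v\in\ell^2(\Z^2)$ by $F_v(s)=\chi(s/R)F(v+s)$, and define $G_v$ in the same way. Let $D_v$ be the operator of multiplication by $\sigma(v+s)\mathbf 1_{[0,R]^2}(s)$. Then
\begin{equation}\label{eq:window}
\mathcal B\sum_s\chi(s/R)^2=\sum_v(D_vF_v,G_v).
\end{equation}
We cover the $v$ with $D_v\ne0$ by $O(L^2R^2)$ disjoint squares of side $T/R$. Fix one of them, $\mathcal Q$, with centre $v_0$.

The phases in $F$ are $\varphi_m(b,c)=(mb+\Lambda\sqrt m)/c$. On $\mathcal R$ their derivatives of order $j$ are $\ll_jMQ^{-j}$. In particular the second derivatives are $\lesssim1/T$. Hence
\[
\chi(s/R)\,e\big(\varphi_m(v+s)-s\cdot\nabla\varphi_m(v)\big)
\]
has derivatives of order $j$ in $s$ that are $\ll_jR^{-j}$. By Poisson summation, the Fourier transform of $F_v$ on $\R^2/\Z^2$ is negligible unless its argument is within $Z/R$ of some $\nabla\varphi_m(v)$. For $v\in\mathcal Q$ we have $\nabla\varphi_m(v)-\nabla\varphi_m(v_0)\lesssim1/R$. As $m$ runs over the real interval $[0,M]$, the point
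\[
\nabla\varphi_m(v_0)=\Big(\frac m{c_0},-\frac{mb_0+\Lambda\sqrt m}{c_0^2}\Big),\qquad v_0=(b_0,c_0),
\]
traces a curve of length $\lesssim L$. So there is a set $\mathcal N\subset\R^2/\Z^2$, depending on $\mathcal Q$ but not on $v$, of measure $|\mathcal N|\lesssim L/R$, outside which the Fourier transform of $F_v$ is negligible.

Let $\Pi$ be the orthogonal projection of $\ell^2(\Z^2)$ onto the functions with Fourier support in $\mathcal N$. It is convolution with a kernel $\pi$ satisfying
\[
|\pi(s)|\le|\mathcal N|\le1,\qquad\sum_s|\pi(s)|^2=|\mathcal N| .
\]
Define $\mathcal N',\Pi',\pi'$ in the same way from $G$, and put $W_v=\Pi'D_v\Pi$. Up to a negligible error,
\begin{equation}\label{eq:op}
|(D_vF_v,G_v)|\le\|W_v\|\,\|F_v\|\,\|G_v\| .
\end{equation}
The operator norm satisfies $\|W_v\|^4\le\tr\big((W_v^*W_v)^2\big)$. Writing $\sigma_j=\sigma(v+s_j)$, this trace equals
\[
\sum_{s_1,\dots,s_4\in\Z^2\cap[0,R]^2}\overline{\sigma_1}\sigma_2\overline{\sigma_3}\sigma_4\;\pi'(s_1-s_2)\pi(s_2-s_3)\pi'(s_3-s_4)\pi(s_4-s_1).
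\]
The terms with $s_1=s_2$ and $s_3=s_4$ have total absolute value $\ll R^2|\mathcal N'|^2|\mathcal N|\lesssim L^3/R$. The same bound holds for the terms with $s_1=s_4$ and $s_2=s_3$. There are $O(R^8)$ other terms. We sum each of them over $v\in\mathcal Q$ by Lemma \ref{lem:correlation}, and obtain $O(TR^{-1}Q^{1-1/512})$. Adding up the squares and recalling that $R^{10}=T^{1/512}$, we find
\[
\sum_v\|W_v\|^4\lesssim Q^2\big(L^3R^{-1}+LR^9Q^{-1/512}\big)\ll Q^2L^3R^{-1}=Q^2L^{-9}.
\]
By \eqref{eq:F4} and the Cauchy--Schwarz inequality, $\sum_v\|F_v\|^4\lesssim R^4L^8T^3$, and likewise for $G_v$. There are $O(Q^2)$ values of $v$. So \eqref{eq:window}, \eqref{eq:op} and H\"older's inequality give
\[
R^2|\mathcal B|\lesssim(Q^2)^{1/4}(Q^2L^{-9})^{1/4}(R^4L^8T^3)^{1/2}=R^2QT^{3/2}L^{7/4}.
\]
Since $Q=TL$, this is the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:shifted}}
Following Jutila \cite{Jut}, let $\mathcal F$ be the set of reduced fractions in $\R/\Z$ with denominator in $\mathcal C$, and put
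\[
I(\alpha)=\frac{T^2}{2|\mathcal F|}\,\#\{a/c\in\mathcal F:\ \|\alpha-a/c\|\le T^{-2}\}.
\]
We have $|\mathcal F|\gtrsim Q^2$, and the fractions are $(8Q)^{-2}$-separated. Hence $I\lesssim1$. The mean of $I$ is $1$. For $n\ne0$, bounding Ramanujan sums by $(c,n)$ shows that the $n$th Fourier coefficient of $I$ is $\lesssim Q^{-1}\tau(|n|)\min(1,T^2/|n|)$. Therefore $\int_0^1|1-I|^2\lesssim L^{-2}$.

Let $\widetilde S=\int_0^1I(\alpha)f(\alpha)\overline{g(\alpha)}e(\Delta\alpha)\,d\alpha$. By Lemma \ref{lem:arcs},
\[
S-\widetilde S\lesssim T^2U^{-1/2}+T^2U^{7/2}L^{-1}\ll T^2L^{-1/8}.
\]
On each arc of $\widetilde S$ we apply Lemma \ref{lem:poisson} with $B=L$. We take $\bar a=-q_1b$, where $1\le b\le c$ and $aq_1b\equiv-1\pmod c$. The pieces $\Theta^{(0)}$ and $\Theta^{(2)}$ are $\lesssim T/L$, so by \eqref{eq:parseval} they contribute $\lesssim T^2/L$.

In what remains we fix $\beta$, the two indices $j$ and the two variables $s$. We have $e(\Delta a/c)=e(-\Delta\overline{q_1b}/c)$. The two factors $\omega_j$ and the factor $Q/c$ depend only on $c$, and after normalisation we take their product as $\varpi_c$. The sum over $a/c$ is then a sum $\mathcal B$ as in Proposition \ref{prop:bilinear}, and
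\[
\widetilde S\lesssim\frac{T^2}L+\frac{T^{5/2}}{Q|\mathcal F|}\sup|\mathcal B|\lesssim T^2L^{-1/4}.
\]
Thus $S\lesssim T^2L^{-1/8}=x^{2/3-1/1474560}$. The theorem follows if $\eps$ is small enough. \qed

\section{Fractional moment}\label{sec:moment}

In this section $d$, $\xi$ and $\Omega$ are fixed, and implied constants may depend on them. By \eqref{eq:weyl} we may assume that $T$ is large. Put $y=T^{1/80}$, and call a polynomial \emph{short} if its length is at most $y^8=T^{1/10}$.

\subsection{The mollifier}
The following lemma is a variant of the construction in \cite{RS}.

\begin{lemma}\label{lem:mollifier}
Let $a_p\in[-2,2]$ for $p\le y$. There are short polynomials $A_+,A_-$, positive for all real values of the variables, such that $A_+A_-\ge1$ and
\[
\mu_\psi(A_\pm)\ll\prod_{p\le y}\mu_{\psi,p}\big(e^{\pm a_px/\sqrt p}\big)
\]
for every $\psi$ of every discriminant, and for $\psi=0$. The implied constant is absolute.
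\end{lemma}

\begin{proof}
Let $E_n(s)=\sum_{k\le n}s^k/k!$ with $n$ even. The even function $E_n(s)E_n(-s)$ has derivative $\frac{s^n}{n!}(E_n(s)-E_n(-s))$, which is non-negative for $s\ge0$. This proves the well-known inequality $E_n(s)E_n(-s)\ge1$, and also that $E_n>0$.

For $r\ge1$ let $S_r=\sum a_px_p/\sqrt p$, summed over $y^{2^{-r}}<p\le y^{2^{1-r}}$. Put
\[
A_\pm=\prod_{r\ge1}E_{2r}(\pm S_r).
\]
These polynomials are short, because $\sum_r2r\cdot2^{1-r}=8$. The sum of $1/p$ over each range is $O(1)$. So \eqref{eq:local} gives $\mu_\psi(e^{jS_r})\asymp1$ for $|j|\le2$. Since $|E_{2r}(s)-e^s|\le4^{-r}(e^{2s}+e^{-2s})$, we obtain
\[
\mu_\psi\big(E_{2r}(\pm S_r)\big)=\big(1+O(4^{-r})\big)\mu_\psi\big(e^{\pm S_r}\big).
\]
The lemma follows, as $\mu_\psi$ is a product measure.
\end{proof}

By \eqref{eq:pretrace}, \eqref{eq:muA} and Lemma \ref{lem:heegner}, every short polynomial $A$ satisfies
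\begin{equation}\label{eq:period}
\langle A|P_\xi|^2\rangle=\frac{u_d\,k_T(i,i)}{2h(d)}\,\mu_\xi(A).
\end{equation}

\begin{lemma}\label{lem:key}
Let $b_p\in[-2,2]$ for $p\le y$, and let $A_\pm$ be the polynomials attached to $a_p=(\lambda_\xi(p)-b_p)/2$. Suppose that a function $F$ on the spectrum satisfies
\begin{equation}\label{eq:hyp}
\langle A_+|F|^2\rangle\ll T^2\exp\Big(\sum_{p\le y}\frac{a_pb_p+a_p^2/2}p\Big).
\end{equation}
Then
\[
\int_{|t|\le2T}|P_\xi F|\,d\phi\ll T^2\exp\Big(-\frac18\sum_{p\le y}\frac{(\lambda_\xi(p)-b_p)^2}p\Big).
\]
\end{lemma}

\begin{proof}
As $A_+A_-\ge1$, the integral is at most $4\langle A_-|P_\xi|^2\rangle^{1/2}\langle A_+|F|^2\rangle^{1/2}$. By \eqref{eq:period}, Lemma \ref{lem:mollifier} and \eqref{eq:local},
\[
\langle A_-|P_\xi|^2\rangle\ll T^2\exp\Big(\sum_{p\le y}\frac{-a_p\lambda_\xi(p)+a_p^2/2}p\Big).
\]
The product of this bound and \eqref{eq:hyp} is $T^4\exp(-\sum a_p^2/p)$.
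\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moment}(2)]
Let $w\notin K$ have discriminant $d'$. Then $|\phi(w)|\le\sum_\psi|P_\psi(\phi)|$, summed over the characters of $\Cl_{d'}$. By \eqref{eq:period} for $\psi$, the hypothesis \eqref{eq:hyp} holds for $F=P_\psi$ and $b_p=\lambda_\psi(p)$. The representations $\varrho_\xi$ and $\varrho_\psi$ have different determinants. So $\tr\varrho_\xi-\tr\varrho_\psi$ is a non-zero virtual character of degree zero, and its squared norm is at least $2$. By Chebotarev's theorem,
\[
\sum_{p\le y}\frac{(\lambda_\xi(p)-\lambda_\psi(p))^2}p\ge2\log\log y-O_{d'}(1).
\]
Lemma \ref{lem:key} completes the proof.
\end{proof}

\subsection{The second moment at an arbitrary point}\label{sec:mixture}
Let $w\in\Omega$. A \emph{return} is a matrix $\gamma\in M_n$ with $n\le T^{1/10}$ and $\dist(\gamma w,w)\le1/T$.

\begin{lemma}\label{lem:returns}
If some return is not a scalar matrix, then all returns fix one Heegner point $w_0$. Its discriminant $d'$ satisfies $|d'|\le4T^{1/10}$, and $\rho:=\dist(w,w_0)\ll T^{-19/20}$.
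\end{lemma}

\begin{proof}
Let $J$ be a real matrix with $J^2=-1$ that fixes $w$. By the Cartan decomposition, a return has the form $\sqrt n(\cos\vartheta+J\sin\vartheta)+O(\sqrt n/T)$. For two returns, $\gamma\gamma'-\gamma'\gamma$ is therefore an integer matrix of size $O(T^{-9/10})$, so it is zero.

If $\gamma$ is not scalar, then $2\gamma-\tr\gamma$ is a non-zero integer matrix of the form $\lambda J+O(T^{-19/20})$. Hence $|\lambda|\gg1$, and $\gamma$ is elliptic with a fixed point $w_0$ within $O(T^{-19/20})$ of $w$. This point is the root of an integral form of discriminant $(\tr\gamma)^2-4n$. Every matrix of positive determinant that commutes with $\gamma$ fixes $w_0$.
\end{proof}

For the rest of this subsection assume that a non-scalar return exists. Put $K'=\Q(\sqrt{d'})$ and
\[
\fh=\sqrt{|d'|}\,(1+T\rho).
\]
Let $R_\vartheta$ be the rotation about $w_0$ by the angle $\vartheta$. Expand
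\[
\mathcal K(e^{i\vartheta}):=k_T(R_\vartheta w,w)=\sum_{\ell\in\Z}c_\ell e^{i\ell\vartheta}.
\]
This function of $\vartheta$ is even and positive definite, so $c_\ell\ge0$. Evaluating it and its second derivative at $\vartheta=0$ gives
\begin{equation}\label{eq:cl}
\sum_\ell c_\ell\ll T^2,\qquad\sum_\ell\ell^2c_\ell\ll T^4\rho^2\le T^2\fh^2 .
\end{equation}
For $\psi$ of discriminant $d'$ and frequency $\ell$, put $m_\psi=u_{d'}c_\ell/(2h(d'))\ge0$. By \eqref{eq:orth}, for every $n\ge1$,
\begin{equation}\label{eq:mix0}
\sum_\psi m_\psi\lambda_\psi(n)=\frac12\sum_{\alpha\in\OO_{d'},\ |\alpha|^2=n}\mathcal K(\alpha/\bar\alpha).
\end{equation}

Choose the representatives $z'_\fa$ $(\fa\in\Cl_{d'})$ so that $w_0=z'_{\fa_0}$. Let $\phi^\circ(\fa)$ be the mean of $\phi$ over the circle of radius $\rho$ about $z'_\fa$. For a character $\psi$ of $\Cl_{d'}$ put
\[
F_\psi(\phi)=\frac1{h(d')}\sum_\fa\psi(\fa_0\fa^{-1})\phi^\circ(\fa).
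\]

\begin{lemma}\label{lem:mixture}
Let $A$ be a short polynomial and $\Psi$ a set of characters of $\Cl_{d'}$. Then $\langle A|F_\psi|^2\rangle=m_\psi\mu_\psi(A)$ for $\psi\in\Psi$, and
\[
\Big\langle A\,\Big|\phi(w)-\sum_{\psi\in\Psi}F_\psi\Big|^2\Big\rangle=\sum_{\psi\notin\Psi}m_\psi\mu_\psi(A).
\]
The last sum runs over characters of discriminant $d'$ and all frequencies.
\end{lemma}

\begin{proof}
The matrices in $M_n$ that fix $w_0$ correspond to the $\alpha\in\OO_{d'}$ with $|\alpha|^2=n$, and they act as the rotations by $\arg(\bar\alpha/\alpha)$. So \eqref{eq:pretrace}, Lemma \ref{lem:returns} and \eqref{eq:mix0} give $\langle A|\phi(w)|^2\rangle=\sum_\psi m_\psi\mu_\psi(A)$.

Next we average \eqref{eq:pretrace} over circles. Let $n\le T^{1/10}$. If $\gamma\in M_n$ moves a point of the circle about $z'_\fa$ to within $1/T$ of the circle about $z'_\fb$, then $\dist(\gamma z'_\fa,z'_\fb)\ll T^{-19/20}$. Lemma \ref{lem:heegner} then forces $\gamma z'_\fa=z'_\fb$. When one argument of $k_T$ is fixed on a circle of radius $\rho$ and the other runs over that circle, the mean value is $c_0$. The count in Lemma \ref{lem:heegner} therefore gives, for characters $\psi,\psi'$ of $\Cl_{d'}$,
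\[
\langle AF_\psi\overline{\phi(w)}\rangle=m_\psi\mu_\psi(A),\qquad\langle AF_\psi\overline{F_{\psi'}}\rangle=\mathbf 1_{\psi=\psi'}\,m_\psi\mu_\psi(A).
\]
Expanding the square proves the lemma.
\end{proof}

Our estimates have to be uniform in $d'$ and $\rho$. We divide the primes at
\[
y_0=\min\big(y,\ C_0\exp(\fh^{1/4})\big),
\]
where $C_0$ is large in terms of $d$. The small primes are treated on average over $\psi$.

\begin{lemma}\label{lem:small}
Let $|a_p|\le1$ and $\mathcal E=\prod_{p\le y_0}e^{a_px_p/\sqrt p}$. Then
\[
\sum_\psi m_\psi\mu_\psi(\mathcal E)\ll T^2\exp\Big(\sum_{p\le y_0}\frac{a_p^2}{2p}\Big).
\]
\end{lemma}

\begin{proof}
We have $e^{bx}=\sum_ke_k(b)U_k(x)$, where
\[
e_k(b)=\sum_{j\ge0}\frac{(k+1)b^{k+2j}}{j!\,(k+j+1)!},\qquad\text{so that}\qquad|e_k(b)|\le|b|^ke^{b^2/2}.
\]
By \eqref{eq:mix0} and $\mathcal K\ll T^2$, it suffices to show that $\sum|\alpha|^{-2}\ll1$. Here $\alpha$ runs over the non-zero elements of $\OO_{d'}$ such that $\mathcal K(\alpha/\bar\alpha)\ne0$ and $|\alpha|^2$ has no prime factor above $y_0$.

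The rational $\alpha$ contribute $O(1)$. For the others, $\Im\alpha=j\sqrt{|d'|}/2$ with an integer $j\ne0$. The identity $\sinh(\frac12\dist(R_\vartheta w,w))=|\sin(\vartheta/2)|\sinh\rho$ and the support of $k_T$ give $|\alpha|\gg(1+T\rho)|\Im\alpha|\gg|j|\fh$. So each $j$ contributes $O(1/(|j|\fh))$, and the $\alpha$ with $|\alpha|^2\le e^{\fh}$ contribute $O(1)$.

There are at most $6\tau(n)$ elements of norm $n$. By Rankin's trick with exponent $1/\log y_0$, the remaining $\alpha$ contribute $\ll e^{-\fh/\log y_0}(\log y_0)^{O(1)}$. This is $O(1)$, since $\log y_0\ll\fh^{1/4}$.
\end{proof}

The large primes are treated for each $\psi$ separately.

\begin{lemma}\label{lem:large}
Suppose that $y_0<y$ and $K'\ne K$. There is a set $\Psi$ of at most two characters of $\Cl_{d'}$, empty unless $\xi$ is real, and a constant $C=C(d)$ independent of $C_0$, such that the following hold. If $\psi\notin\Psi$ has discriminant $d'$ and frequency $\ell$, then
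\begin{equation}\label{eq:generic}
\sum_{y_0<p\le y}\frac{\lambda_\xi(p)\lambda_\psi(p)}p\le C+C\,\frac{\log(|d'|(1+|\ell|))}{\log y_0}.
\end{equation}
If $\psi\in\Psi$, then
\begin{equation}\label{eq:special}
\sum_{y_0<p\le y}\frac{(\lambda_\xi(p)-\lambda_\psi(p))^2}p\ge2\log\frac{\log y}{\log y_0}-C .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal L(s)$ be an entire $L$-function of a primitive unitary Hecke character of a field of degree at most $4$. Let $\mathfrak q$ be its analytic conductor and $a(n)$ its coefficients. The Hadamard factorisation gives $-\Re\frac{\mathcal L'}{\mathcal L}(s)\le O(\log\mathfrak q)$ for $1<s\le2$; see \cite[Theorem 5.6]{IK}. Also $\log|\mathcal L(1+1/\log v)|=\Re\sum_{p\le v}a(p)/p+O(1)$ for $v\ge3$. Integrating between $1+1/\log y$ and $1+1/\log y_0$, we obtain
\begin{equation}\label{eq:onesided}
\Re\sum_{y_0<p\le y}\frac{a(p)}p\le O\Big(1+\frac{\log\mathfrak q}{\log y_0}\Big).
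\end{equation}

Consider the Hecke character $\Xi=(\xi\circ\mathrm N_{KK'/K})(\psi\circ\mathrm N_{KK'/K'})$ of the biquadratic field $KK'$. It is defined modulo $dd'$, and its analytic conductor is $\ll(|dd'|(1+|\ell|))^{O(1)}$. Since $C_0$ is large we have $y_0>|dd'|$, and for $p>y_0$ the $p$th coefficient of $L(s,\Xi)$ is $\lambda_\xi(p)\lambda_\psi(p)$. If $\ell\ne0$, then $\Xi$ is non-trivial on the unit circles at the infinite places, and $L(s,\Xi)$ is entire. If $\ell=0$, then $\Xi$ has finite order, and $L(s,\Xi)$ is entire unless $\Xi$ is principal. Let $\Psi$ be the set of $\psi$ for which $\Xi$ is principal. Then \eqref{eq:generic} follows from \eqref{eq:onesided}.

Let $\psi\in\Psi$. Then $\sum_p\lambda_\xi(p)\lambda_\psi(p)/p$ diverges, so $\varrho_\xi$ and $\varrho_\psi$ have a common constituent. Their determinants differ, so this constituent is a character $\chi$. Thus $\xi$ is real, $\varrho_\xi=\chi\oplus\chi\chi_K$ and $\varrho_\psi=\chi\oplus\chi\chi_{K'}$. There are at most two choices for $\chi$, and $\chi$ determines $\psi$. For $p>y_0$ we have $(\lambda_\xi(p)-\lambda_\psi(p))^2=2-2\chi_K\chi_{K'}(p)$. Now \eqref{eq:special} follows from \eqref{eq:onesided} for the non-principal character $\chi_K\chi_{K'}$, because $\log|dd'|\le\log y_0$.
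\end{proof}

\subsection{Proof of Theorem \ref{thm:moment}(1)}
Suppose first that all returns are scalar. Then \eqref{eq:pretrace} gives $\langle A|\phi(w)|^2\rangle=k_T(w,w)\mu_0(A)$ for short $A$. So \eqref{eq:hyp} holds for $F=\phi(w)$ and $b_p=0$. Lemma \ref{lem:key} and \eqref{eq:mertens} give the result.

Otherwise we use the notation of Section \ref{sec:mixture}. If $K'=K$, then $\fh>(\log T)^4$ by \eqref{eq:far}, and so $y_0=y$. Hence Lemma \ref{lem:large} applies whenever $y_0<y$. If $y_0=y$ we take $\Psi=\emptyset$, and all sums over $y_0<p\le y$ are empty. Write
\[
\phi(w)=F_*(\phi)+\sum_{\psi\in\Psi}F_\psi(\phi).
\]

For $F_*$ we take $b_p=0$, so that $a_p=\lambda_\xi(p)/2$. Lemmas \ref{lem:mixture} and \ref{lem:mollifier}, together with \eqref{eq:local}, give
\[
\langle A_+|F_*|^2\rangle\ll\exp\Big(\sum_{y_0<p\le y}\frac{a_p^2}{2p}\Big)\sum_{\psi\notin\Psi}m_\psi\mu_\psi(\mathcal E)\exp\Big(\sum_{y_0<p\le y}\frac{\lambda_\xi(p)\lambda_\psi(p)}{2p}\Big).
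\]
For frequencies $|\ell|\le\fh^4$ the last exponential is $O(1)$ by \eqref{eq:generic}, and Lemma \ref{lem:small} bounds the sum over these $\psi$. For $|\ell|>\fh^4$ the last exponential is $O(|\ell|)$, provided that $\log C_0\ge C$. Moreover $\mu_\psi(\mathcal E)\ll(\log y_0)^4\ll\fh$ by \eqref{eq:local}. By \eqref{eq:cl}, these frequencies contribute
\[
\ll\fh\sum_{|\ell|>\fh^4}|\ell|c_\ell\le\fh^{-3}\sum_\ell\ell^2c_\ell\ll T^2
\]
to the sum over $\psi$. Thus \eqref{eq:hyp} holds, and $F_*$ contributes $O(T^2(\log T)^{-\theta})$ by Lemma \ref{lem:key} and \eqref{eq:mertens}.

For $F_\psi$ with $\psi\in\Psi$ we take $b_p=0$ for $p\le y_0$ and $b_p=\lambda_\psi(p)$ for $y_0<p\le y$. All terms in Lemma \ref{lem:small} are non-negative, so that lemma bounds the single term $m_\psi\mu_\psi(\mathcal E)$. Lemmas \ref{lem:mixture} and \ref{lem:mollifier} and \eqref{eq:local} then give \eqref{eq:hyp} again. Here $\xi$ is real, so \eqref{eq:mertens} and \eqref{eq:special} give
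\[
\sum_{p\le y}\frac{(\lambda_\xi(p)-b_p)^2}p\ge2\log\log y_0+2\log\frac{\log y}{\log y_0}-O(1)=2\log\log y-O(1).
\]
By Lemma \ref{lem:key}, $F_\psi$ contributes $O(T^2(\log T)^{-1/4})$. Since $|\Psi|\le2$, the proof is complete. \qed

\section{Proof of the main theorem}\label{sec:final}

In this section $X$ is large, $w\in\Omega$, and implied constants may depend on $z$ and $\Omega$.

\subsection{Smoothing}
Fix a smooth even function $\varphi\ge0$ of integral one, supported in $[-1,1]$. For $X^{1/2}\le Y\le X/10$ put
\[
E_Y(X)=\int E(X+Ys;z,w)\varphi(s)\,ds .
\]
Since $N(X;z,w)$ is non-decreasing in $X$,
\begin{equation}\label{eq:monotone}
|E(X;z,w)|\le\max_\pm|E_Y(X\pm Y)|+6Y .
\end{equation}

\begin{lemma}\label{lem:smooth}
With $T$ running over the powers $1,2,4,\dots$ of two, we have
\[
E_Y(X)\ll X^{1/2}\log X+X^{1/2}\sum_T\frac{T^{-3/2}}{1+TY/X}\int_{|t|\le2T}|\phi(z)\phi(w)|\,d\phi .
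\]
In particular $E_Y(X)\ll X^{1/2}\log X+XY^{-1/2}$.
\end{lemma}

\begin{proof}
Let $\widetilde k^{(r)}$ be the Selberg transform of the disc of radius $r\ge1$. Then $\widetilde k^{(r)}(i/2)=2\pi(\cosh r-1)$, and $\widetilde k^{(r)}(t)\ll re^{r/2}$ for real $t$. For $t\ge1$,
\[
\widetilde k^{(r)}(t)=2\sqrt{2\pi\sinh r}\;t^{-3/2}\cos(rt-3\pi/4)+O(e^{r/2}t^{-5/2});
\]
see \cite[Lemma 2.4]{Cha} or \cite[\S\S5--6]{CCLR}. We put $2\cosh r=X+Ys$, average against $\varphi(s)$, and apply \eqref{eq:pretrace} with $n=1$ to the resulting smooth kernel. The constant function contributes $6X-12$ to the count. By \eqref{eq:weyl}, the range $|t|\le1$ and the error term above contribute $O(X^{1/2}\log X)$. In the oscillating term we have $dr/ds\asymp Y/X$, so one integration by parts gains the factor $(1+|t|Y/X)^{-1}$. This proves the first bound, and the second follows from \eqref{eq:weyl}.
\end{proof}

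\subsection{Proof of Theorem \ref{thm:near}}
Let $\eps$ be the constant of Theorem \ref{thm:shifted}, and let $\delta$ be small in terms of $\eps$. The constants in the exponents $O(\delta)$ below are absolute. Put $Y_0=X^{2/3-\delta}$ and $Y_1=X^{2/3+\delta}$. By \eqref{eq:monotone} with $Y=Y_0$ and Lemma \ref{lem:smooth} with $Y=Y_1$, it suffices to prove that
\begin{equation}\label{eq:goal}
E_{Y_0}(X')-E_{Y_1}(X')=\sum_{\gamma\in\Gamma}\Phi(X_\gamma-X')\ll X^{2/3-\delta}
\end{equation}
for $X'=X\pm Y_0$. Here $X_\gamma=2\cosh\dist(z,\gamma w)$ and $\Phi(v)=\int_{v/Y_0}^{v/Y_1}\varphi$. The function $\Phi$ is odd and supported in $[-Y_1,Y_1]$, and $\Phi^{(j)}\ll_jY_0^{-j}$. Therefore
\begin{equation}\label{eq:Phihat}
\widehat\Phi(\lambda)\ll Y_1^2|\lambda|,\qquad\widehat\Phi(\lambda)\ll_jY_1(1+Y_0|\lambda|)^{-j}.
\end{equation}

Write $K=\Q(\sqrt{-D})$ with $D$ squarefree, and $\fo=\Z[\sqrt{-D}]$. The point $w_0$ lies in a fixed compact set and its discriminant is $O(X^\delta)$. So there is a positive integer $q_0\ll X^\delta$ with $q_0z,q_0w_0\in\fo$. For an integer matrix $\gamma=\left(\begin{smallmatrix}\gamma_1&\gamma_2\\\gamma_3&\gamma_4\end{smallmatrix}\right)$ put
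\[
l_\gamma(v)=q_0^2\big(\gamma_1v+\gamma_2-z(\gamma_3v+\gamma_4)\big),\qquad\mu=l_\gamma(w_0),\qquad\mu'=l_\gamma(\bar w_0).
\]
A direct calculation gives
\[
|\mu'|^2-|\mu|^2=\Delta\det\gamma,\qquad\Delta=4q_0^4\,\Im z\,\Im w_0 .
\]
So $\Delta\le X^{O(\delta)}$ is a positive integer, and the linear map $\gamma\mapsto(\mu,\mu')$ is injective. Its image has index $q\le X^{O(\delta)}$ in $\fo^2$, and is a disjoint union of at most $q^4$ sets $(\kappa+q\fo)\times(\kappa'+q\fo)$.

Let $\zeta=(w-w_0)/(w-\bar w_0)$, so that $|\zeta|\le X^{-1/3+\delta}$. Then $l_\gamma(w)=(\mu-\zeta\mu')/(1-\zeta)$ and $\Im w=(1-|\zeta|^2)|1-\zeta|^{-2}\Im w_0$. For $\gamma\in\Gamma$ it follows that
\[
X_\gamma=2+\frac{|l_\gamma(w)|^2}{q_0^4\,\Im z\,\Im w}=2+\frac{4|\mu-\zeta\mu'|^2}{\Delta(1-|\zeta|^2)} .
\]
Put $n=|\mu|^2$ and $\vartheta=\arg(\mu/\mu')$, so that $|\mu'|^2=n+\Delta$. Let
\[
X_\gamma^*=\frac{4n}\Delta-2X'\,\Re(\zeta e^{-i\vartheta}).
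\]
If $X_\gamma$ or $X^*_\gamma$ is within $Y_1$ of $X'$, then $4n/\Delta=X'+O(X^{2/3+\delta})$, and hence $X_\gamma-X_\gamma^*\ll X^{1/3+2\delta}$. By the divisor bound there are at most $X^{2/3+O(\delta)}$ such $\gamma$. So replacing $X_\gamma$ by $X_\gamma^*$ in \eqref{eq:goal} costs $X^{1/3+O(\delta)}$.

Set $x=\Delta X'/4$ and $H=x^{2/3+\eps}$. The factor $V(\frac{n-x}H)V(\frac{n+\Delta-x}H)$ equals $1$ on all the non-zero terms, so we may insert it. By Fourier inversion the sum becomes $\int\widehat\Phi(\lambda)S(\lambda)\,d\lambda$, where
\[
S(\lambda)=\sum_{\gamma\in\Gamma}V\Big(\frac{n-x}H\Big)V\Big(\frac{n+\Delta-x}H\Big)e\big(\beta_0(n-x)\big)\,e\big(-2\lambda X'\Re(\zeta e^{-i\vartheta})\big)
\]
and $\beta_0=4\lambda/\Delta$. Trivially $S(\lambda)\ll HX^\delta$. By \eqref{eq:Phihat}, the range $|\lambda|>X^{-2/3+2\delta}$ contributes $O(1)$, and the range $|\beta_0|H<x^{\eps/4}$ contributes
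\[
\ll Y_1^2\big(\Delta x^{\eps/4}/H\big)^2HX^\delta\ll X^{2/3-\eps/2+O(\delta)}.
\]

In the remaining range we have $x^{\eps/4}\le|\beta_0|H\le x^{2\eps}$ and $\lambda X'\zeta\ll X^{3\delta}$. We expand the last exponential in $S(\lambda)$ as a Fourier series in $\vartheta$. Its coefficients are bounded by $1$, and the frequencies $|\ell|>X^{4\delta}$ are negligible. We have
\[
e^{i\ell\vartheta}=(\mu/|\mu|)^\ell\,\overline{(\mu'/|\mu'|)^\ell}.
\]
So for each $\ell$ and each pair $(\kappa,\kappa')$ we obtain exactly the sum of Theorem \ref{thm:shifted}, up to a constant phase. Since $\int|\widehat\Phi|\ll X^{2\delta}$, this range contributes $\ll X^{2/3-10^{-7}+O(\delta)}$. This proves \eqref{eq:goal} if $\delta$ is small enough. \qed

\subsection{Proof of Theorem \ref{thm:main}}
We begin with (1). Put $\theta=3\eta/2$, so that $\theta=1/4$ if all characters of $\Cl_d$ are real and $\theta=1/8$ otherwise. Let
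\[
Y=X^{2/3}(\log X)^{-\eta},\qquad T_0=X/Y,\qquad\mathcal I=[T_0/\log X,\ T_0\log X].
\]
Suppose that \eqref{eq:far} fails for some $T\in\mathcal I$ and some $w_0\in K$. Then $|d'|\le(\log X)^8$ and $\dist(w,w_0)\le X^{-1/3}(\log X)^5$. Theorem \ref{thm:near} applies and gives a stronger bound than we need.

Otherwise Theorem \ref{thm:moment}(1) applies for all $T\in\mathcal I$. Since $|\phi(z)|\le\sum_\xi|P_\xi(\phi)|$, it gives
\[
\int_{|t|\le2T}|\phi(z)\phi(w)|\,d\phi\ll T^2(\log X)^{-\theta}\qquad(T\in\mathcal I).
\]
For $T\notin\mathcal I$ we use \eqref{eq:weyl}. By \eqref{eq:monotone} and Lemma \ref{lem:smooth},
\[
E(X;z,w)\ll Y+X^{1/2}T_0^{1/2}\big((\log X)^{-\theta}+(\log X)^{-1/2}\big)\ll X^{2/3}(\log X)^{-\eta}.
\]
This proves (1).

For (2), note that \eqref{eq:monotone} and Lemma \ref{lem:smooth} also hold for the average of $E(X;z_\fa,w)$ over $\fa\in\Cl_d$, with $\phi(z)$ replaced by $P_\xi(\phi)$ for the trivial character $\xi$. This character is real. So the argument above applies with $\eta=1/6$, using Theorem \ref{thm:near} for each $z_\fa$ in the first case.

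For (3), let $w$ be a Heegner point. If $w\in K$, we apply Theorem \ref{thm:near} with $w_0=w$. If $w\notin K$, we repeat the second case above with $\eta=1/6$, using Theorem \ref{thm:moment}(2). \qed

\end{document}
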